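\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sS}{\mathsf S}
\newcommand{\sM}{\mathsf M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\TT}{\mathbb T^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Pm}{\mathrm{Pm}}
\newcommand{\Rey}{\mathrm{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{An HDG method for nonlinear incompressible resistive MHD that is uniformly accurate in the Hartmann and magnetic Prandtl numbers}
\author{Claude}
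\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We analyze a hybridized discontinuous Galerkin (HDG) method of any degree $k\ge1$ for the nonlinear, time-dependent, incompressible magnetohydrodynamics (MHD) equations in a three-dimensional channel whose no-slip walls are crossed by the magnetic field. The error constants are independent of the Hartmann number $\Ha\ge1$ and of the magnetic Prandtl number $\Pm\le1$, although the solution has boundary layers of full amplitude and the Lorentz force is arbitrarily stiff. On tetrahedral meshes that neither resolve the layers nor follow the field, the error is $O(h^{k+1/2}+\Ha^{-1/2}\log(e\Ha))$. With prisms along the walls it is $O(h^k(h+\Ha^{-1})^{1/2})$, in the dissipation norm as well. The key is a flux whose kinetic and magnetic stabilizations are in the ratio $\Pm$. On unresolved meshes the upwind flux converges to the wrong flow unless $\Pm=1$. The required regularity is proved for flows driven from rest, with Reynolds number up to a fixed multiple of $\Ha$.
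\end{abstract}

\section{Introduction}

The incompressible resistive MHD equations model liquid metals and plasmas in magnetic fields. In a fusion blanket the Hartmann number $\Ha$ is of order $10^4$, the Reynolds number $\Rey$ is often comparable, and the magnetic Prandtl number $\Pm$ is about $10^{-6}$. Two features make this regime hard to compute. Where the field crosses a no-slip wall, the velocity drops to zero inside a \emph{Hartmann layer} of width $1/\Ha$, and this layer sets the friction felt by the whole flow. Moreover, Alfv\'en waves are faster than this friction by a factor $\Pm^{-1/2}$, so the Lorentz force is stiff.

Lee, Shannon, Bui-Thanh and Shadid \cite{LSBS} analyzed an HDG method for the stationary linearized equations at fixed parameters, and left the nonlinear time-dependent system for future work. Nonlinear and divergence-free HDG methods followed \cite{QS,GPE,CHB}. The strongest available estimates are \emph{semi-robust}: Beir\~ao da Veiga, Dassi and Vacca \cite{BDV} and Di Pietro, Droniou and Patierno \cite{DDP} obtain order $k+\frac12$ with no explicit negative powers of the diffusivities; see also \cite{BGPZ,Yu}. Their constants involve high Sobolev norms of the solution and the exponential of its Lipschitz norm. In a Hartmann layer the Lipschitz norm is proportional to $\Ha$. These bounds therefore give no information at large $\Ha$, even for Hartmann flow, the first test problem of \cite{LSBS}.

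There are three established ways to deal with layers: 1) adapted meshes, with a mature theory for linear scalar equations \cite{RST}; 2) fitted schemes, used for linear duct flow in \cite{HSY}; and 3) wall models, derived for Hartmann layers by formal asymptotics \cite{St,PSM}. For one-dimensional conservation laws it is known that the limiting boundary condition depends on the viscosity matrix, and that a scheme has to reproduce this matrix \cite{GS,MS}. The decisive role of the boundary treatment in HDG methods for scalar convection--diffusion is shown in \cite{BW}. We know of no error bound for nonlinear MHD that remains useful in the presence of Hartmann layers.

In this paper we prove such bounds, uniformly in both $\Ha$ and $\Pm$. The convective flux has the form used in \cite{LSBS}, where the two stabilization parameters are essentially free. We fix them as
\begin{equation}\label{alphas}
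\alpha_1=\tfrac12v_A\,\Pm^{1/2},\qquad \alpha_2=\tfrac12v_A\,\Pm^{-1/2},
\end{equation}
where $v_A$ is the Alfv\'en speed of the applied field. The results are as follows.
\begin{itemize}
\item On any quasi-uniform tetrahedral mesh the error in the energy norm is $O(h^{k+1/2}+\Ha^{-1/2}\log(e\Ha))$ (Theorem \ref{th:plain}). Up to the logarithm, the second term is the $L^2$ norm of the layer itself.
\item With prisms along the walls, and still $O(h^{-3})$ unknowns, the error in energy and dissipation is $O(h^k(h+\Ha^{-1})^{1/2})$ (Theorem \ref{th:layer}).
\item For flows driven from rest with $\Rey/\Ha$ below a fixed threshold, both bounds hold with \emph{no assumption on the solution} (Theorem \ref{th:main}).
\item The ratio in \eqref{alphas} is forced. With the upwind choice $\alpha_1=\alpha_2=v_A/2$ and $\Pm\neq1$, the error on unresolved meshes tends to a positive limit (Theorem \ref{th:wrong}).
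\end{itemize}
Both the ideal limit and the inductionless limit $\Pm\to0$ are thus covered by one estimate.

Several tools are borrowed. The solenoidal HDG spaces follow \cite{LS,RW}, and the use of Raviart--Thomas orthogonality to gain half an order follows \cite{BBG}. Absorbing a layer into the dissipation by Hardy's inequality goes back to \cite{DDG,TW}; see \cite{GVP} for MHD. Reading the equations as an ordinary differential system in the normal variable is classical for noncharacteristic layers \cite{GG}. Hardy's inequality is not enough here, because the magnetic field does not vanish on the wall. We supplement it with a cancellation in the Maxwell stress.

Section 2 fixes the notation and section 3 presents the method. Section 4 contains the error analysis, section 5 treats Hartmann flow, and section 6 discusses the scope of the results. Three appendices contain auxiliary results, the projections, and the uniform regularity theory.

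\section{Notation}

Let $\Omega=\TT\times(0,1)$ with $\TT=\mathbb R^2/\mathbb Z^2$, points $(x',z)$ and walls $\Gamma$. Put $d(z)=\min(z,1-z)$. A prime marks horizontal components and operators, a bar is the mean over $z$, and $\pd^\alpha$ is a derivative in $(t,x_1,x_2)$ only. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, with derivatives taken elementwise. The symbol $\langle\cdot,\cdot\rangle$ denotes the sum of the $L^2$ products over all element boundaries, with outward normal $n$. Subscripts indicate other domains.

Throughout, $\delta=1/\Ha$ and $P=\Pm$ lie in $(0,1]$. The degree $k\ge1$ and the final time $T$ are fixed. For pairs of vector fields $y=(y^u,y^b)$ we set
\[
\sS y=(y^b,y^u),\qquad \sM y=(y^u,Py^b),\qquad \tilde y=(y^u,\sqrt P\,y^b).
\]
We also use
\[
\omega_j=1+\delta^{-j}e^{-d/(2\delta)},\qquad \kappa=2(k+2),\qquad z_*=\kappa\delta\log(e/\delta).
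\]
Note that $d\,\omega_1\lesssim1$, and that $\omega_j\le2$ where $d\ge z_*$ if $j\le k+2$. The constant hidden in $\lesssim$ may depend on $k$, $T$, the mesh regularity, and the numbers $\gamma$, $\theta$, $M$ introduced below. It never depends on $h$, $\delta$ or $P$.

Let $0<h\le1/3$ and $\ell=\log(1/h)$. A \emph{plain mesh} is any conforming, shape-regular, quasi-uniform tetrahedral mesh of $\Omega$ of size $h$. For a \emph{layered mesh}, put
\[
\sigma=\min\{1/4,\ (k+1)\kappa\delta\ell\},\qquad h_3=\sigma/\lceil1/h\rceil .
\]
The core $\{d>\sigma\}$ carries any tetrahedral mesh of the kind just described. Its boundary triangles are extruded to the walls in prisms of height $h_3$, which fill $\Sigma=\{d<\sigma\}$. This is a mesh of Shishkin type \cite{RST} with $O(h^{-3})$ elements, and
\begin{equation}\label{mesh}
h_3\le h,\qquad h_3\lesssim\delta h\ell\lesssim\delta,\qquad \delta/h_3\lesssim1/h,\qquad \sigma\lesssim\delta\ell .
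\end{equation}
For a face $F$ of an element $K$, let $h_{KF}=h_3$ if $K$ is a prism and $F$ a triangle, and $h_{KF}=h$ otherwise. Then $h_{KF}|F|\lesssim|K|$, and $h_{KF}\|y\|_F^2\lesssim\|y\|_K^2$ for polynomials $y$ of fixed degree.

\section{HDG Formulation}

A uniform field is applied normal to the walls. Let $L$ be the channel width, $\nu$ the viscosity and $\eta$ the magnetic diffusivity, so that $\Ha=v_AL/\sqrt{\nu\eta}$ and $\Pm=\nu/\eta$. We measure lengths in units of $L$, velocity in units of $v_A\sqrt\Pm$, and the induced field, expressed as a velocity, in units of $v_A\Pm$. The MHD equations become
\begin{equation}\label{mhd}
\begin{aligned}
\pd_tu+u\cdot\nabla u-P\,b\cdot\nabla b-\pd_3b-\delta\Delta u+\nabla p&=f,&\dv u&=0,\\
P(\pd_tb+u\cdot\nabla b-b\cdot\nabla u)-\pd_3u-\delta\Delta b&=0,&\dv b&=0.
\end{aligned}
\end{equation}
In these units the size of $u$ is $\Rey/\Ha$, the Reynolds number of the layer. On each wall we impose
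\begin{equation}\label{bc}
u=0,\qquad b_3=0,\qquad b'\in\cG:=\nabla'H^1(\TT).
\end{equation}
Thus no current enters the wall, no net current runs along it, and the magnetic flux through it is frozen. This models a flux-conserving wall with a thin insulating coating, and it includes Hartmann flow between insulating plates. Restricting the third component of the induction equation to $\Gamma$ gives $\pd_3^2b_3=0$, that is,
\begin{equation}\label{nat}
\pd_3b'\perp\cG\quad\text{on each wall}.
\end{equation}

For a pair $\beta$ define the symmetric matrices
\[
A_i(\beta)=\begin{pmatrix}\beta^u_i&-P\beta_i^b\\-P\beta_i^b&P\beta_i^u\end{pmatrix},\qquad
\cA_i=A_i\ \ (i=1,2),\qquad \cA_3=A_3-\sS,
\]
and let $A_n=\sum_in_iA_i$ and $\cA_n=\sum_in_i\cA_i$. For $w=(u,b)$, summing over repeated indices, \eqref{mhd} reads
\begin{equation}\label{sys}
\sM\pd_tw+\cA_i(w)\pd_iw-\delta\Delta w+(\nabla p,0)=(f,0).
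\end{equation}
The nonlinearity involves only the weighted variables:
\begin{equation}\label{tilde}
A_i(\beta)y\cdot v=(\tilde\beta_i^u\,\tilde y-\tilde\beta_i^b\,\sS\tilde y)\cdot\tilde v .
\end{equation}

The local space on a tetrahedron is $\cP_k^3$. On a prism $\triangle\times I$, the horizontal part of a field lies in $RT_k(\triangle)\otimes\cP_{k+1}(I)$, where $RT_k=\cP_k^2+x'\cP_k$, and its vertical part lies in $\cP_k(\triangle)\otimes\cP_{k+2}(I)$. Let $V_h$ consist of the pairs of such fields that belong to $H(\dv,\Omega)$, are divergence-free, and have zero normal component on $\Gamma$.

Each $y\in V_h$ is accompanied by an independent single-valued trace $\hat y$. On an interior face, $\hat y$ lies in the sum of the trace spaces of the two neighbors. On $\Gamma$ we require $\hat y=(0,g)$, where $g\in\cG$ is horizontal and piecewise of degree $k$.

Let $\mathcal F$ be the set of all pairs $(K,F)$ on a layered mesh, and of those with $F\not\subset\Gamma$ on a plain mesh. For $\mathcal B=\cA(\beta)$ or $\mathcal B=A(\beta)$ define
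\begin{align*}
\cC(\mathcal B;y,v)&=-(\mathcal B_iy,\pd_iv)+\tfrac12\langle\mathcal B_n(y+\hat y),v-\hat v\rangle,\\
a(y,v)&=(\nabla y,\nabla v)+\sum_{\mathcal F}\Big[\frac{\gamma}{h_{KF}}\langle y-\hat y,v-\hat v\rangle_F\\
&\hspace{3.2cm}-\langle\pd_ny,v-\hat v\rangle_F-\langle\pd_nv,y-\hat y\rangle_F\Big],\\
s(y,v)&=\langle\tau(y-\hat y),v-\hat v\rangle,\qquad \tau=\tfrac12\operatorname{diag}(\theta,\theta^{-1}).
\end{align*}
The HDG method seeks $(w_h,\hat w_h)$ such that, for all discrete $(v,\hat v)$,
\begin{equation}\label{hdg}
(\sM\pd_tw_h,v)+\cC(\cA(w_h);w_h,v)+\delta a(w_h,v)+s(w_h,v)=(f,v^u).
\end{equation}
The initial value is the $L^2$ projection of $w(0)$ onto $V_h$. \emph{The proposed method has $\theta=1$}, which is \eqref{alphas} in our units. Other values of $\theta>0$ are kept only for section 5. In practice the constraints in $V_h$ are imposed by element and face multipliers, as in \cite{RW}. The analysis does not need them.

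\subsection{Well-posedness of the HDG formulation}
We use
\[
\|y\|_{1,h}^2=\|\nabla y\|^2+\sum_{\mathcal F}h_{KF}^{-1}\|y-\hat y\|_F^2,\qquad |y|_s^2=s(y,y),\qquad \tn y^2=\delta\|y\|_{1,h}^2+|y|_s^2 .
\]
We fix $\gamma$, depending only on $k$ and the mesh regularity, so that $a(y,y)\ge\frac12\|y\|_{1,h}^2$ for discrete $y$.

Let $\beta$ be solenoidal with $\beta_3=0$ on $\Gamma$. Then $\langle\mathcal B_n\hat y,\hat v\rangle=0$, because interior faces cancel and $\sS\hat y\cdot\hat v=0$ on $\Gamma$. Integration by parts therefore gives
\begin{equation}\label{skew}
\cC(\mathcal B;y,v)=(\mathcal B_i\pd_iy,v)-\tfrac12\langle\mathcal B_n(y-\hat y),v+\hat v\rangle=-\cC(\mathcal B;v,y).
\end{equation}

\begin{theorem}\label{th:wp}
The system \eqref{hdg} has a unique solution on $[0,T]$, and $\|\tilde w_h(t)\|\le\|\tilde w(0)\|+\int_0^t\|f\|$.
\end{theorem}
\begin{proof}
Take $v=0$. Since $\langle\cA_n\hat w_h,\hat v\rangle=0$, we obtain a symmetric positive definite system that gives $\hat w_h$ as a polynomial function of $w_h$. What remains is an ordinary differential equation with polynomial nonlinearity. Testing with $(w_h,\hat w_h)$ and using \eqref{skew} gives the bound, and hence global existence.
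\end{proof}

\section{Error analysis}

We first describe the solutions to be approximated. The description allows layers of full amplitude, and it will be verified from the data in Theorem \ref{th:main}.

\begin{definition}
A smooth solution of \eqref{mhd}--\eqref{bc} is \emph{laminar} with constants $(M,A)$ if $\|f\|_{W^{1,\infty}}\le M$ and, on $[0,T]\times\Omega$,
\begin{gather}
|\pd^\alpha\pd_3^jw|\le M\omega_j\qquad(|\alpha|\le k+3,\ j\le k+2),\label{L1}\\
|\pd_3w|\le M+A\delta^{-1}e^{-d/(2\delta)},\label{L2}\\
|\pd_3(u'-b')|\le M\ \text{ for }z\le\tfrac12,\qquad|\pd_3(u'+b')|\le M\ \text{ for }z\ge\tfrac12.\label{L3}
\end{gather}
Its trace $\hat w$ is its restriction to the faces.

A \emph{smooth pair} $(w,\hat w)$ consists of a solenoidal $w$ with $w_3=0$ on $\Gamma$, and of a trace that equals $w$ on interior faces and $(0,g)$ on $\Gamma$, with $g\in\cG$. We require $w$, $\pd_tw$ and $g$ to be bounded by $M$ in $W^{k+1,\infty}$ at each time. We do not require $w=\hat w$ on $\Gamma$.
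\end{definition}

Let $(w,\hat w)$ be either a laminar solution on a layered mesh or a smooth pair on a plain mesh. Appendix B defines a projection $(\Pi w,\hat\Pi w)$ into the discrete space. We put
\[
\chi=w-\Pi w,\qquad \ve=\Pi w-w_h,\qquad \cE=h^k(h+\delta)^{1/2},
\]
and define $\hat\chi$ and $\hat\ve$ in the same way. Let $\cR(v)$ be the left side of \eqref{hdg} minus its right side, evaluated at $(w,\hat w)$.

\begin{lemma}[Error equation]
We have
\begin{equation}\label{erreq}
\tfrac12\tfrac{d}{dt}\|\tilde\ve\|^2+\delta a(\ve,\ve)+|\ve|_s^2=\cR(\ve)-I_1-I_2-I_3-I_4,
\end{equation}
where
\begin{align*}
I_1&=(\sM\pd_t\chi,\ve),& I_2&=\delta a(\chi,\ve)+s(\chi,\ve),\\
I_3&=\cC(\cA(w);\chi,\ve),& I_4&=\cC(A(\chi+\ve);\Pi w,\ve).
\end{align*}
For a laminar solution on a layered mesh, $\cR=0$.
\end{lemma}
\begin{proof}
Subtract \eqref{hdg} from the definition of $\cR$, and test with $\ve$. The convective terms differ by $I_3+I_4+\cC(\cA(w_h);\ve,\ve)$, and the last summand is zero by \eqref{skew}. For the exact solution use \eqref{skew} and integrate the diffusion by parts. The pressure is orthogonal to $V_h$, and the only wall term, $\delta\langle\pd_nw,\hat v\rangle_\Gamma$, vanishes by \eqref{nat}.
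\end{proof}

\begin{lemma}[Energy estimate]\label{le:energy}
There is $A_0>0$, depending only on $k$, with the following property. In either of the two cases, assuming $A\le A_0$ in the laminar one, we have $\tn\chi\lesssim\cE$ and
\[
\tfrac{d}{dt}\|\tilde\ve\|^2+\tfrac14\tn\ve^2\le C(\|\tilde\ve\|^2+\cE^2)+2\cR(\ve).
\]
\end{lemma}
\begin{proof}
We use the properties (P1)--(P4) of Lemma \ref{le:proj}. On a plain mesh the terms on prisms are absent. The norm $\|\ve^b\|$ must never appear without the factor $\sqrt P$. By (P1), $|I_1|\lesssim h^{k+1}\|\tilde\ve\|$.

\smallskip\noindent\textbf{Estimation for $I_2$:} Since $\delta\|\omega_1\|^2\lesssim1$, (P2) and (P3) give
\[
\delta\|\nabla\chi\|^2\lesssim\delta h^{2k}+(h\ell)^{2k+2}\lesssim\cE^2 .
\]
By (P4), $\chi-\hat\chi$ is supported on $\Gamma$ and on faces with $h_{KF}=h$, whose total area is $O(1/h)$. So (P1) and $\delta/h_3\lesssim1/h$ yield
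\[
|\chi|_s^2+\delta\sum_{\mathcal F}h_{KF}^{-1}\|\chi-\hat\chi\|_F^2\lesssim h^{2k+1}+\delta h^{2k}.
\]
Hence $\tn\chi\lesssim\cE$. With the discrete trace inequality, this bounds all terms of $I_2$ except $\delta\langle\pd_n\chi,\ve-\hat\ve\rangle$.

On prisms, $\omega_1$ is comparable to a constant on each element by \eqref{mesh}. Thus $\delta\sum h_{KF}\|\pd_n\chi\|_F^2\lesssim\cE^2$ there. On tetrahedra, $\delta|\nabla\chi|\lesssim\delta h^k+h^{k+1}$. The two parts contribute $\delta h^k\|\ve\|_{1,h}$ and $h^{k+1/2}|\ve|_s$. Altogether $|I_2|\lesssim\cE\tn\ve$.

\smallskip\noindent\textbf{Estimation for $I_3$:} On a tetrahedron $K$ we have $\pd_i\ve\in\cP_{k-1}$. By (P2) we may subtract from $\cA_i(w)$ its value at a point $x_K\in K$. This removes the stiff matrix $\sS$ and leaves $A_i(w-w(x_K))$. By \eqref{tilde} and an inverse inequality, the volume terms are $\lesssim h^{k+1}\|\tilde\ve\|$. The face terms on tetrahedra are $\lesssim h^{k+1/2}|\ve|_s$.

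On prisms, (P1) and the Cauchy--Schwarz inequality bound the volume and face terms by
\[
h^{k+1}\sigma^{1/2}\|\ve\|_{1,h}\lesssim h^{k+1}\ell^{1/2}\tn\ve\lesssim\cE\tn\ve .
\]

\smallskip\noindent\textbf{Estimation for $I_4$:} We use the middle expression in \eqref{skew}, together with \eqref{tilde}. The matrix $A_n(\chi+\ve)$ vanishes on $\Gamma$, so by (P4) only faces with $h_{KF}=h$ contribute. Their sum is
\[
\lesssim h^{k+1}\cdot h^{-1/2}(\|\tilde\ve\|+h^{k+1})\cdot(h^{-1/2}\|\tilde\ve\|+|\ve|_s)\lesssim(\|\tilde\ve\|+\cE)(\|\tilde\ve\|+|\ve|_s).
\]
All first derivatives of $\Pi w$ are bounded, except $\pd_3\Pi w'$ on $\Sigma$. Up to $O((\|\tilde\ve\|+\cE)\|\tilde\ve\|)$, the volume term is therefore
\[
(A_3(\chi)\pd_3\Pi w',\ve')_\Sigma-(A_3(\ve)\pd_3\chi',\ve')_\Sigma+(A_3(\ve)\pd_3w',\ve')_\Sigma .
\]
The first term is $\lesssim h^{k+1}\|\tilde\ve\|$, because $|\chi_3|\lesssim dh^{k+1}$ and $d|\pd_3\Pi w|\lesssim1$. For the second, Hardy's inequality and an inverse inequality in $x'$ give
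\[
\|\tilde\ve_3/d\|_\Sigma\le2\|\dv'\tilde\ve'\|_\Sigma\lesssim h^{-1}\|\tilde\ve\| .
\]
Since $d|\pd_3\chi|\lesssim(h\ell)^{k+1}\lesssim h$, this term is $\lesssim\|\tilde\ve\|^2$.

For the third term, follow a vertical line from the lower wall to height $z$. It meets at most $2z/h_3+1$ one-sided faces, so
\[
\|\ve'(z)-\hat\ve'(0)\|_{\TT}\le\big(z^{1/2}+(2z+h_3)^{1/2}\big)\|\ve\|_{1,h}.
\]
By \eqref{mesh}, Lemma \ref{le:wall} applies at each wall to $y=\tilde\ve$ and $a=\pd_3\tilde w'$, with $D=C(k)\|\ve\|_{1,h}$. If $A_0$ is small enough, the term is at most $\frac14\delta\|\ve\|_{1,h}^2+C\|\tilde\ve\|^2$.

Inserting these bounds in \eqref{erreq} and using Young's inequality completes the proof.
\end{proof}

A plain mesh cannot represent the layer. The next lemma identifies the wall condition that the flux imposes in its place.

\begin{lemma}\label{le:outer}
Let $(w^\circ,\hat w^\circ)$ be a smooth pair with $w^\circ=(u^\circ,b^\circ)$, and let $\zeta\ge\delta$. Suppose that $w^\circ$ satisfies \eqref{sys}, with some pressure, up to a pointwise residual $O(\zeta)$. Suppose also that
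\begin{equation}\label{wallrel}
b^\circ-\hat b^\circ=-n_3\theta\,u^\circ+O(\zeta),\qquad \dv'u^{\circ\prime}=O(\zeta)\qquad\text{on }\Gamma.
\end{equation}
Then, on a plain mesh,
\[
\sup_{t\le T}\|\tilde w^\circ-\tilde w_h\|\lesssim\|w^\circ(0)-w(0)\|+h^{k+1/2}+\zeta\delta^{-1/2}.
\]
\end{lemma}
\begin{proof}
On $\Gamma$ we have $\cA_n=-n_3\sS$, and the flux is
\[
\tfrac12\cA_n(w^\circ+\hat w^\circ)+\tau(w^\circ-\hat w^\circ)=\cA_nw^\circ+(\tau+\tfrac12n_3\sS)(w^\circ-\hat w^\circ).
\]
The kernel of $\tau+\frac12n_3\sS$ is $\{y^b=-n_3\theta y^u\}$, so the last term is $O(\zeta)$. Integration by parts now gives
\[
\cR(v)=\langle n_3u^\circ,\hat v^b\rangle_\Gamma+\delta\langle\pd_nw^\circ,v\rangle_\Gamma+O\big(\zeta(\|v\|+\|v-\hat v\|_\Gamma)\big).
\]
Since $\hat v^b\in\cG$, the second relation in \eqref{wallrel} makes the first term $O(\zeta\|\hat v\|_\Gamma)$.

The trace $\hat v$ has zero mean on each wall. The Poincar\'e--Friedrichs inequality for piecewise $H^1$ functions \cite{Br} and the corresponding trace inequality therefore give
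\[
\|v\|+\|v\|_\Gamma+\|\hat v\|_\Gamma\lesssim\|v\|_{1,h}+|v|_s\lesssim\delta^{-1/2}\tn v .
\]
Hence $|\cR(\ve)|\lesssim\zeta\delta^{-1/2}\tn\ve$. Also $\|\tilde\ve(0)\|\le\|\Pi w^\circ(0)-w(0)\|$ and $h^k\delta^{1/2}\le\zeta\delta^{-1/2}$. Lemma \ref{le:energy} and Gronwall's inequality finish the proof.
\end{proof}

\begin{theorem}\label{th:plain}
Let $w$ be laminar, with any value of $A$, and let $\theta=1$. On every plain mesh,
\begin{equation}\label{est1}
\sup_{t\le T}\big(\|u-u_h\|+\sqrt P\,\|b-b_h\|\big)\lesssim h^{k+1/2}+\delta^{1/2}\log(e/\delta).
\end{equation}
\end{theorem}
\begin{proof}
If $z_*>1/4$, then $\delta\gtrsim1$ and Theorem \ref{th:wp} suffices. Otherwise we stretch the layer-free part of the solution over the whole channel. Put $w^*(x',z)=w(x',z_*+(1-2z_*)z)$, define $p^*$ likewise, and set
\[
w^{\circ\prime}=w^{*\prime}+\frac1{1-2z_*}\int_{d<z_*}w'\,dz,\qquad w_3^\circ=-\int_0^z\dv'w^{\circ\prime},\qquad\hat w^\circ|_\Gamma=w|_\Gamma .
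\]
The vertical mean of $w^{\circ\prime}$ is $\overline{w'}/(1-2z_*)$, which is divergence-free. So $w_3^\circ$ vanishes on both walls. By \eqref{L1}, $(w^\circ,\hat w^\circ)$ is a smooth pair with a constant comparable to $M$.

Since $\pd_3w_3=-\dv'w'$, we have $|\pd^\alpha w_3|\lesssim d$ for $|\alpha|\le1$. It follows that $w^\circ-w^*$ and its first derivatives are $O(z_*)$. Where $d\ge z_*$, all terms of \eqref{sys} are bounded, including $\nabla p$. Therefore $(w^\circ,p^*)$ satisfies \eqref{sys} up to $O(z_*)$.

Integrating \eqref{L3} from the wall to distance $z_*$ gives the first relation of \eqref{wallrel}, with $\theta=1$ and $\zeta=z_*$. For the second, the induction equation gives
\[
-\dv'u'=P\big(\pd_tb_3+\dv'(u'b_3-b'u_3)\big)-\delta\Delta b_3=O(z_*)\qquad\text{at }d=z_* .
\]
Finally, integrating \eqref{L1} for $j=1$ gives $|w-w^\circ|\lesssim z_*+e^{-d/(2\delta)}$, so $\|w-w^\circ\|\lesssim z_*+\delta^{1/2}$. Now apply Lemma \ref{le:outer}.
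\end{proof}

\begin{theorem}\label{th:layer}
Let $w$ be laminar with $A\le A_0$, and let $\theta=1$. On every layered mesh,
\begin{equation}\label{est2}
\sup_{t\le T}\big(\|u-u_h\|+\sqrt P\,\|b-b_h\|\big)+\Big(\int_0^T\tn{w-w_h}^2\Big)^{1/2}\lesssim h^k(h+\delta)^{1/2}.
\end{equation}
The error in the wall stress satisfies
\[
\delta\|\pd_3(u-u_h)\|_{L^2((0,T)\times\Gamma)}\lesssim h^{k-1/2}(h+\delta)^{1/2}.
\]
\end{theorem}
\begin{proof}
Here $\cR=0$ and $\|\tilde\ve(0)\|\le\|\chi(0)\|$. So \eqref{est2} follows from Lemma \ref{le:energy}, Gronwall's inequality and (P1). On $\Gamma$, (P3) gives $\delta|\pd_3\chi|\lesssim(h\ell)^{k+1}$. Moreover $\delta\|\pd_3\ve\|_\Gamma\lesssim(\delta/h_3)^{1/2}\tn\ve\lesssim h^{-1/2}\tn\ve$ by \eqref{mesh}.
\end{proof}

It remains to remove the hypothesis on the solution.

\begin{theorem}\label{th:main}
Let $m=3k+14$. There are $R_0,C>0$, depending only on $k$ and $T$, with the following property. Let $f$ be smooth, vanish for $t\le0$, and satisfy
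\[
\Phi:=\|f\|_{H^m((0,T)\times\Omega)}\le R_0 .
\]
Then, for all $\delta,P\in(0,1]$, the solution of \eqref{mhd}--\eqref{bc} starting from rest exists on $[0,T]$ and is laminar with $M=A=C\Phi\le A_0$. Consequently \eqref{est1} and \eqref{est2} hold for all $h$, $\delta$ and $P$, with constants that depend only on $k$, $T$, $\gamma$ and the mesh regularity.
\end{theorem}

The proof is given in Appendix C. The condition $\Phi\le R_0$ bounds $\Rey/\Ha$, so it admits arbitrarily large Reynolds numbers.

\section{Hartmann flow}

We now show that the choice $\theta=1$ cannot be changed. The value $\theta=P^{-1/2}$ corresponds to $\alpha_1=\alpha_2=v_A/2$. On the walls it is the upwind flux for the Alfv\'en waves of the applied field.

Fix $P$. Let $f=g(t)e_1$ be as in Theorem \ref{th:main}, with $g\ge0$ and $g\not\equiv0$ on $[0,T]$.

\begin{theorem}\label{th:wrong}
For every $\theta\ne1$ there is $c_\theta>0$ such that, on plain meshes,
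\[
\lim_{(h,\delta)\to(0,0)}\ \sup_{t\le T}\|u-u_h\|=c_\theta .
\]
\end{theorem}
\begin{proof}
Let $(U_\theta,B_\theta)(t,z)$ vanish for $t\le0$ and solve
\begin{equation}\label{oned}
\pd_tU-\pd_3B=g,\qquad P\pd_tB-\pd_3U=0,\qquad B=-n_3\theta U\ \text{ on }\Gamma .
\end{equation}
The variables $U\pm\sqrt PB$ travel with speeds $\mp P^{-1/2}$. At each wall the boundary condition gives the incoming one as a multiple of the outgoing one. So the solution exists and is smooth.

Apply Lemma \ref{le:outer} to $w^\circ=(U_\theta e_1,B_\theta e_1)$, with $\hat w^\circ|_\Gamma=0$ and $\zeta=\delta$. It shows that $u_h\to U_\theta e_1$ in $L^\infty(0,T;L^2)$. For $\theta=1$, Theorem \ref{th:plain} then identifies $U_1e_1$ as the limit of $u$. The limit in the statement is thus $c_\theta=\sup_t\|U_1-U_\theta\|$.

Suppose $c_\theta=0$. Then $B_1=B_\theta$ as well, and the two boundary conditions force $U_1=B_1=0$ on both walls. But $Z=U_1+\sqrt PB_1$ satisfies
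\[
Z(t,0)-Z(t-\sqrt P,1)=\int_{t-\sqrt P}^tg ,
\]
and the right side is positive for some $t\le T$. This is a contradiction.
\end{proof}

\begin{remark}
For constant $g$, the steady state of \eqref{oned} is $B=g(\frac12-z)$ and $U=g/(2\theta)$. In this state the upwind flux reduces the flow rate by the factor $\sqrt\Pm$, about $10^{-3}$ for a liquid metal. With $\theta=1$, the first relation in \eqref{wallrel} is Stewartson's jump condition \cite{St}.
\end{remark}

\section{Conclusions and future work}

With the flux \eqref{alphas}, the HDG method is accurate to high order uniformly in the Hartmann and magnetic Prandtl numbers. It does not lock on meshes that ignore the direction of the field. It needs prisms at the walls only if an accuracy better than about $\Ha^{-1/2}$, or the layer itself, is wanted.

The results have definite limits. They concern the semidiscrete method in a periodic channel, with a uniform normal field and the wall condition \eqref{bc}, which differs from that of \cite{LSBS}. We do not estimate the pressure and report no computations. The threshold $R_0$ is not explicit and depends on $T$. Beyond it, Theorems \ref{th:plain} and \ref{th:layer} apply only as long as the flow stays laminar. Some restriction on $\Rey/\Ha$ is to be expected, since Hartmann layers become turbulent when it is large. Curved walls, side walls parallel to the field, and bounds uniform in time remain open.

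\appendix

\section{Auxiliary results}

The first lemma controls the interaction of a perturbation with the layer. It is stated at the lower wall, and holds at the upper one by reflection.

\begin{lemma}\label{le:wall}
Let $Q=\TT\times(0,\sigma)$ with $\sigma\le\frac12$. Let $a=(a^u,a^b)$ be a pair of horizontal fields with
\[
|a|\le M+A\delta^{-1}e^{-z/(2\delta)},\qquad|\nabla'a|\le M\omega_1 .
\]
Let $y=(v,c)\in L^2(Q)$ satisfy $y_3=-\int_0^z\dv'y'$. Assume that, for some $g\in\cG$ and $D\ge0$,
\[
\|\dv'y'\|_Q\le D,\qquad\|y'(z)-(0,g)\|_{\TT}\le(z+\delta)^{1/2}D .
\]
Then, with an absolute constant $C_0$,
\[
\big|(v_3a-c_3\sS a,\,y')_Q\big|\le C_0\big(A\delta D^2+M\|y\|_Q^2\big).
\]
\end{lemma}
\begin{proof}
In this proof, unmarked norms are taken on $\TT$ at height $z$, and constants are absolute. Put $\varrho=A\delta^{-1}e^{-z/(2\delta)}$. The heights where $\varrho\le M$ contribute $O(M\|y\|_Q^2)$. At the remaining heights $|a|\le2\varrho$, and we consider only these.

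Let $\nabla'\phi(z)$ be the orthogonal projection of $c'(z)$ onto $\cG$. Then $\Delta'\phi=\dv'c'$ and $\|y'-(0,\nabla'\phi)\|\le(z+\delta)^{1/2}D$. Also $\|y_3\|\le z^{1/2}D$. Replacing $y'$ by $(0,\nabla'\phi)$ therefore costs
\[
\lesssim D^2\int\varrho\,(z+\delta)\,dz\lesssim A\delta D^2 .
\]
We are left with the integral of $(v_3a^b-c_3a^u)\cdot\nabla'\phi$. Write
\begin{align*}
v_3&=\dv'\xi_1,&\xi_1&=-\int_0^zv'(s)\,ds,\\
c_3&=\dv'\xi_2-z\Delta'\phi,&\xi_2&=\int_0^z\big(\nabla'\phi(z)-\nabla'\phi(s)\big)\,ds .
\end{align*}
Both fields obey $\|\xi_i\|\le2(z+\delta)^{3/2}D$ and $\|\xi_i\|\le z^{1/2}\|y\|_Q+z\|y\|$. Integrate by parts in $x'$ and use $\|\nabla'^2\phi\|=\|\dv'c'\|$. The terms with $\xi_i$ are then
\[
\lesssim\int\Big[\varrho\,(z+\delta)^{3/2}D\,\|\dv'c'\|+M\omega_1\big(z^{1/2}\|y\|_Q+z\|y\|\big)\|y\|\Big]dz\lesssim A\delta D^2+M\|y\|_Q^2 .
\]
Here we used that $z^{1/2}\omega_1$ is bounded in $L^2$ and $z\omega_1$ in $L^\infty$.

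The last term involves the Maxwell stress of a gradient field, which is a divergence:
\[
\Delta'\phi\,\nabla'\phi=\dv'\big(\nabla'\phi\otimes\nabla'\phi-\tfrac12|\nabla'\phi|^2I\big).
\]
Moving this divergence onto $a^u$ bounds the term by $C\int zM\omega_1\|y\|^2dz\lesssim M\|y\|_Q^2$.
\end{proof}

Define $\mathcal Kg(z)=\delta^{-1}\int_0^1e^{-|z-s|/\delta}g(s)\,ds$. This operator has norm at most $2$ on $L^2(0,1)$ and on $L^\infty(0,1)$, and $\mathcal K\omega_j\le4\omega_j$.

\begin{lemma}\label{le:ode}
Let $V$ and $G$ be pairs of functions on $(0,1)$ with values in a Hilbert space, such that $\delta\pd_3V+\sS V=G$. Put $V^\pm=V^u\pm V^b$ and $\Lambda=\delta(|V^+(0)|+|V^-(1)|)$. Then
\begin{gather}
|V^+|\lesssim\Lambda\delta^{-1}e^{-z/\delta}+\mathcal K|G|,\qquad|V^-|\lesssim\Lambda\delta^{-1}e^{-(1-z)/\delta}+\mathcal K|G|,\label{ode1}\\
\Lambda+\|V\|_{L^1}+\|d^{1/2}V\|_{L^2}\lesssim\delta^{1/2}\|V\|_{L^2}+\|G\|_{L^2}.\label{ode2}
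\end{gather}
\end{lemma}
\begin{proof}
We have $\delta\pd_3V^\pm\pm V^\pm=G^\pm$. Duhamel's formula, from $z=0$ for $V^+$ and from $z=1$ for $V^-$, gives \eqref{ode1}. Taking the $L^2$ norm of the homogeneous term in this formula gives $\Lambda\lesssim\delta^{1/2}(\|V\|_{L^2}+\|G\|_{L^2})$. The rest of \eqref{ode2} follows from \eqref{ode1}.
\end{proof}

\section{Definition of projections and their properties}

On tetrahedra, $\Pi$ is the Raviart--Thomas interpolant of index $k$ \cite{BBF}. It preserves moments against $\cP_{k-1}^3$, and normal moments against $\cP_k$ on faces. It maps solenoidal fields to solenoidal fields in $\cP_k^3$. It is also stable in $L^\infty$ and has order $k+1$.

On $\Sigma$, let $\Pi'$ be the same interpolant in $x'$. It satisfies $\dv'\Pi'=\pi_k\dv'$, where $\pi_k$ is the $L^2$ projection onto piecewise polynomials of degree $k$. Let $\Pi_z$ map into continuous piecewise polynomials of degree $k+1$ in $z$, preserving nodal values and moments against $\cP_{k-1}$. At the lower wall set
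\[
\Pi w'=\Pi'\Pi_zw',\qquad\Pi w_3=-\int_0^z\dv'\Pi w',
\]
and proceed symmetrically at the upper wall. Since $\Pi_z$ preserves integrals, $\Pi w_3=\pi_kw_3$ at $d=\sigma$. This matches the normal trace from the core, so $\Pi w\in V_h$.

On an interior face, $\hat\Pi w$ is the trace of $\Pi w$ from one neighbor, which we take to be a prism whenever possible. On $\Gamma$, where $\hat w=(0,\nabla'\phi)$, we set $\hat\Pi w=(0,\nabla'\phi_h)$ with $\phi_h$ the Lagrange interpolant of degree $k+1$.

\begin{lemma}\label{le:proj}
A laminar solution on a layered mesh satisfies the following.
\begin{itemize}
\item[(P1)] $|\chi|+|\hat\chi|+|\pd_t\chi|\lesssim h^{k+1}$.
\item[(P2)] On a tetrahedron $K$ we have $\chi\perp\cP_{k-1}$, $|\nabla\Pi w|\lesssim1$ and $\operatorname{osc}_Kw\lesssim h$. Moreover
\[
|\nabla\chi|\lesssim h^k+h^{k+1}\delta^{-1}e^{-(d-\sigma)/(\kappa\delta)} .
\]
\item[(P3)] On prisms, $|\nabla'\chi|\lesssim h^k$, $|\pd_3\chi|\lesssim(h\ell)^{k+1}\omega_1$ and $|\pd_3\chi_3|\lesssim h^{k+1}$.
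\item[(P4)] $\chi=\hat\chi$ on each triangular face of a prism that is not on $\Gamma$.
\end{itemize}
A smooth pair on a plain mesh satisfies (P1) and (P2), without the exponential term.
\end{lemma}
\begin{proof}
The last statement is standard, and (P4) holds by construction.

For the core we split $w=w^r+w^l$, following \cite{Li}. If $z_*>1/4$, then $\delta\gtrsim1$ and we take $w^l=0$. Otherwise let $w^r=w$ where $d\ge z_*$, and continue it toward each wall by its Taylor polynomial of degree $k$ in $z$. By \eqref{L1}, $w^r$ and $\pd_tw^r$ are bounded in $W^{k+1,\infty}$.

Where $d\le z_*$ we have $\omega_1\lesssim\delta^{-1}e^{-d/(\kappa\delta)}$. Integrating from $d=z_*$ gives
\[
|\pd^\alpha w^l|+\delta|\pd_3w^l|\lesssim e^{-d/(\kappa\delta)}\qquad(|\alpha|\le1).
\]
If $\sigma=1/4$, then $w^l=0$ in the core. If not, $e^{-\sigma/(\kappa\delta)}=h^{k+1}$. Use the order of $\Pi$ for $w^r$, and its stability together with an inverse inequality for $w^l$. This gives (P1) and (P2) in the core.

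On prisms, \eqref{L1} and \eqref{mesh} give
\[
|(I-\Pi_z)\pd^\alpha w|\lesssim(h\ell)^{k+2}\lesssim h^{k+1},\qquad|\pd_3(I-\Pi_z)w|\lesssim(h\ell)^{k+1}\omega_1 .
\]
Now use
\begin{align*}
\chi'&=(I-\Pi')w'+\Pi'(I-\Pi_z)w',\\
-\pd_3\chi_3&=(I-\pi_k)\dv'w'+\pi_k(I-\Pi_z)\dv'w' .
\end{align*}
The horizontal projections commute with $\pd_t$ and $\pd_3$, are stable in $L^\infty$, and have order $k+1$. With an inverse inequality in $x'$ and $\chi_3|_\Gamma=0$, this gives (P1) and (P3). The bound for $\hat\chi$ on $\Gamma$ is the Lagrange estimate.
\end{proof}

\section{Well-posedness and uniform regularity}

We prove Theorem \ref{th:main}. In this appendix constants depend only on $k$ and $T$. We use Ne\v cas' inequality $\|q\|\lesssim\|\nabla q\|_{H^{-1}(\Omega)}$, valid for $q$ of zero mean \cite{GR}.

First fix $\delta$ and $P$, and pose \eqref{sys} weakly on the solenoidal $H^1$ pairs that satisfy \eqref{bc}. This space is invariant under horizontal translations. Its Stokes operator therefore has the usual elliptic regularity: difference quotients control horizontal derivatives, Ne\v cas' inequality controls those of the multipliers, and the equations give the normal derivatives. The multiplier $r$ of the induction equation is harmonic, and the natural condition \eqref{nat} gives $\pd_3r=0$ on $\Gamma$. So $r$ is constant. All compatibility conditions hold because $f=0$ for $t\le0$. The classical construction \cite{ST} then gives a unique smooth solution, zero for $t\le0$, which continues as long as it is bounded.

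For $t\le T$ in the interval of existence, let
\[
|y|_j(z)=\|y(\cdot,\cdot,z)\|_{H^j((-\infty,t)\times\TT)},\qquad\|y\|_j=\big\||y|_j\big\|_{L^2(0,1)} .
\]
For $j\ge2$ this space $H^j$ is an algebra and embeds in $L^\infty$, with constants independent of $t$. Put
\[
E=\|\tilde w\|_m+\delta^{1/2}\|\nabla w\|_m+\Phi,\qquad\mu=(P+\delta)^{1/2},\qquad W=\pd_3w' .
\]
The field $b$ has zero mean on the walls, so Poincar\'e's inequality gives $\mu\|b\|_m\lesssim E$. From $\pd_3w_3=-\dv'w'$ we get $|\tilde w_3|_{m-1}\lesssim d^{1/2}E$. We write \eqref{sys} as
\begin{equation}\label{odeform}
\begin{gathered}
\delta\pd_3^2w+\sS\pd_3w=H+(\nabla p,0),\\
H=\sM\pd_tw+A_i(w)\pd_iw-\delta\Delta'w-(f,0).
\end{gathered}
\end{equation}
In Steps 1--4 we assume that $E$ is below a sufficiently small constant.

\smallskip\noindent\textbf{Step 1: one normal derivative at top order.}
Let
\[
Y=\sup_z|\tilde w|_{m-1}+\|d^{1/2}\tilde W\|_{m-1},\qquad E_1=E+EY .
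\]
By \eqref{tilde} and the product rule,
\begin{equation}\label{H}
\|H^u\|_{m-1}+\mu^{-1}\|H^b\|_{m-1}+\|\tilde w\otimes\tilde w\|_m\lesssim E_1 .
\end{equation}
The vertical momentum equation is $\pd_3(p-b_3)=-H_3^u-\delta\dv'W^u$. Hence
\begin{equation}\label{p3}
\|\pd_3(p-b_3)\|_{m-1}\lesssim E_1 .
\end{equation}
Next write $\nabla p=f-\pd_tu-\dv(u\otimes u-Pb\otimes b)+\pd_3b+\delta\Delta u$. Ne\v cas' inequality gives, for any projection $\Xi$ onto a set of horizontal frequencies,
\begin{equation}\label{necas}
\|\Xi\nabla'p\|_{j-1}\lesssim E_1+\|\Xi b\|_j\qquad(1\le j\le m).
\end{equation}

We do not yet control $b$ without the weight $\mu$. So we split $p=p^\flat+p^\sharp$ into horizontal frequencies below and above $\delta^{-1/2}$. The high-frequency part of $b$ satisfies $\|b^\sharp\|_m\le\delta^{1/2}\|\nabla'b\|_m$. On low frequencies, $\delta\nabla'$ has norm at most $\delta^{1/2}$. Thus \eqref{p3} and \eqref{necas} give
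\[
\|\nabla'p^\sharp\|_{m-1}+\mu\|\nabla'p^\flat\|_{m-1}+\delta\|\pd_3\nabla'p^\flat\|_{m-1}\lesssim E_1 .
\]
By \eqref{odeform}, the pair $V=(W^u,\,W^b-\nabla'p^\flat)$ solves
\[
\delta\pd_3V+\sS V=H'+(\nabla'p^\sharp,\,-\delta\pd_3\nabla'p^\flat),
\]
and $\delta^{1/2}\|V\|_{m-1}\lesssim E_1$. So \eqref{ode2} yields
\begin{equation}\label{V}
\int_0^1|V|_{m-1}\,dz+\|d^{1/2}V\|_{m-1}\lesssim E_1 .
\end{equation}
The same bound holds for $\tilde W=\tilde V+(0,\sqrt P\,\nabla'p^\flat)$. Hence $Y\lesssim E+EY$. For small $E$ we conclude that $Y\lesssim E$ and $E_1\lesssim E$.

\smallskip\noindent\textbf{Step 2: the magnetic field without weight.}
We show that $\|b\|_{m-4}\lesssim E$. Let $j=m-3$, $q=p-b_3$ and $\psi=\overline{b_3}$. Taking the horizontal divergence of $W^b=V^b+\nabla'p^\flat$ gives
\begin{equation}\label{b3}
-\Delta b_3=\Delta'\bar q+\rho,\qquad\rho=\Delta'(q-\bar q)+\dv'(V^b-\nabla'p^\sharp).
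\end{equation}
By \eqref{p3} and \eqref{V}, $\int_0^1|\rho|_j\,dz\lesssim E$. The function $\Delta'\bar q$ is unknown but does not depend on $z$.

We use \eqref{b3} twice, together with $\sup_z|b_3|_j\le\|\pd_3b_3\|_j$. First we test with $b_3-6z(1-z)\psi$, which has zero vertical mean. This gives
\begin{equation}\label{psi1}
\|\nabla b_3\|_{j-1}\lesssim|\psi|_j+E .
\end{equation}
Then we test with $b_3-\psi$. In the inner products that define the norms of index $j$,
\begin{equation}\label{psi2}
-(\overline{\Delta b_3},\psi)_j=\|\nabla b_3\|_j^2-(\rho,b_3-\psi)_j\ge\tfrac12|\psi|_j^2-CE^2 .
\end{equation}

An equation for $\psi$ comes from the vertical mean of the third component of the induction equation, in which the stiff term $\pd_3u_3$ drops out. Since $\dv'\overline{u'}=0$, it reads
\[
P\big(\pd_t\psi+\overline{u'}\cdot\nabla'\psi+\dv'\xi\big)=\delta\,\overline{\Delta b_3},\qquad\xi=\overline{(u'-\overline{u'})b_3-b'u_3}.
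\]
By \eqref{odeform}, $\pd_3(u'+\delta W^b)=(H^b)'$. So \eqref{H} gives $\|u'-\overline{u'}\|_{m-1}\lesssim\mu E$, and then $\|u_3\|_{m-2}\lesssim\mu E$. Consequently
\[
|\xi|_{m-2}\lesssim\mu E\,\|b\|_m\lesssim E^2 .
\]
Take the inner product of index $j$ of the equation with $\psi$. Use \eqref{psi2} and the commutator bound $|[\pd^\alpha,\overline{u'}]\nabla'\psi|_0\lesssim E|\psi|_j$ for $|\alpha|\le j$. We obtain
\[
P\sum_{|\alpha|\le j}\|\pd^\alpha\psi(t)\|_{\TT}^2+\delta|\psi|_j^2\lesssim\delta E^2+PE|\psi|_j^2+PE^2|\psi|_j .
\]
The right side is nondecreasing in $t$. After integrating the first term in time, we may therefore replace the left side by $(P+\delta)|\psi|_j^2$. For small $E$ this gives $|\psi|_j\lesssim E$.

By \eqref{psi1}, $b_3$ and $\dv'b'=-\pd_3b_3$ are now $O(E)$ in $\|\cdot\|_{m-4}$. This bounds the component of $b'$ in $\cG$. The orthogonal component vanishes on the walls. Its $z$-derivative is the corresponding component of $V^b$, so \eqref{V} bounds it too.

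\smallskip\noindent\textbf{Step 3: pointwise bounds.}
Let $N=m-4$. By Step 2, \eqref{p3} and \eqref{necas}, we have $\|w\|_N+\|\nabla p\|_{N-1}\lesssim E$. Apply Lemma \ref{le:ode} to
\[
\delta\pd_3W+\sS W=G:=H'+(\nabla'p,0).
\]
It gives $\Lambda+\int_0^1|W|_{N-1}\,dz\lesssim E$. It follows that
\[
|w|_{N-1}+|\nabla'p|_{N-2}+d^{-1}|w_3|_{N-2}\lesssim E\qquad\text{for all }z .
\]
The only term of $G$ not covered by these bounds is $A_3(w)W$. By \eqref{ode1},
\[
\sup_z|G|_{N-3}\lesssim E+E\sup_zd\,|W|_{N-3}\lesssim E+E\sup_z|G|_{N-3}.
\]
So $|G|_{N-3}\lesssim E$. Now \eqref{ode1} gives $|W|_{N-3}\lesssim E\omega_1$, as well as \eqref{L2} and \eqref{L3} with constants $O(E)$.

Put $W_j=\pd_3^jw'$, $G_j=\pd_3^{j-1}G$ and $s_j=N-1-2j$. We claim that
\[
|\pd_3^jw|_{s_j}+|G_j|_{s_j}\lesssim E\omega_j\qquad(1\le j\le k+2).
\]
The case $j=1$ has just been proved. Let $j\ge2$ and assume the claim for smaller indices. Then $\pd_3^jw_3=-\dv'W_{j-1}$ obeys the bound.

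In $G_j$, replace $\pd_3p$ by $\pd_3b_3-H_3^u-\delta\dv'W^u$. The only term that contains $W_j$ is $A_3(w)W_j$. The other terms are derivatives of $f$, or products of at most two factors $\pd^\alpha\pd_3^iw$ with $i<j$, $|\alpha|\le2(j-i)$, and total normal order at most $j$. Since $\omega_i\omega_l\lesssim\omega_{i+l}$,
\[
|G_j|_{s_j}\lesssim E\omega_j+E|W_j|_{s_j}.
\]
The identity $\delta W_j=G_{j-1}-\sS W_{j-1}$ shows that $|W_j|_{s_j}\lesssim E\delta^{-j}$ on the walls. Apply \eqref{ode1} to $\delta\pd_3W_j+\sS W_j=G_j$. This gives
\[
\sup_z\frac{|W_j|_{s_j}}{\omega_j}\lesssim E+E\sup_z\frac{|W_j|_{s_j}}{\omega_j},
\]
which proves the claim. Since $s_{k+2}=k+5$, Sobolev's embedding gives \eqref{L1} with $M\lesssim E$.

\smallskip\noindent\textbf{Step 4: closing the estimate.}
For $|\alpha|\le m$, the pair $y=\pd^\alpha w$ is solenoidal and satisfies \eqref{bc} and \eqref{nat}. Hence
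\[
\tfrac12\tfrac d{dt}\|\tilde y\|^2+\delta\|\nabla y\|^2=(\pd^\alpha f,y^u)-([\pd^\alpha,A_i(w)]\pd_iw,y).
\]
We expand the commutator, use \eqref{tilde}, and integrate in time. There are three kinds of terms.

The first kind comes from $i=1,2$ and from $\pd_3w_3=-\dv'w'$. These are products of two tangential derivatives of $\tilde w$, each of order at most $m$. One of them has order at most $m-3$ and is pointwise $O(Y)$. They contribute $O(E^3)$.

The second kind is $\pd^\beta\tilde w_3\,\pd^{\alpha-\beta}\tilde W$ with $0\ne\beta\ne\alpha$. At each height its norm is
\[
\lesssim|\tilde w_3|_{m-1}|\tilde W|_{m-1}\lesssim Ed^{1/2}|\tilde W|_{m-1}.
\]
By Step 1 these terms also contribute $O(E^3)$.

What remains, for $\alpha\ne0$, is $(A_3(y)W,y')$. Apply Lemma \ref{le:wall} on each half of the channel to $\tilde y$ and $a=\tilde W$, with $D=\|\nabla y\|$. By Step 3, $M$ and $A$ are $O(E)$. The term is therefore $\lesssim E(\delta\|\nabla y\|^2+\|\tilde y\|^2)$, and its time integral is $O(E^3)$.

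Summing over $\alpha$ and integrating once more in time gives $E^2\lesssim\Phi E+E^3$. In other words, $E\le C_1(\Phi+E^2)$ whenever $E$ is small. Now $E$ is continuous in $t$ and equals $\Phi$ at $t=0$. If $R_0$ is small enough, it follows that $E\le2C_1\Phi$ throughout the interval of existence. By Step 3 the solution stays bounded, so it exists up to time $T$ and is laminar with $M=A=C\Phi$. Decreasing $R_0$ so that $CR_0\le A_0$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BBG} G. Barrenechea, E. Burman, and J. Guzm\'an, \emph{Well-posedness and $H(\mathrm{div})$-conforming finite element approximation of a linearised model for inviscid incompressible flow}, Math. Models Methods Appl. Sci., 30 (2020).
\bibitem{BDV} L. Beir\~ao da Veiga, F. Dassi, and G. Vacca, \emph{Pressure and convection robust finite elements for magnetohydrodynamics}, arXiv:2405.05434.
\bibitem{BGPZ} L. Beir\~ao da Veiga, S. G\'omez, I. Perugia, and E. Zampa, \emph{Robust $H(\mathrm{curl})$-based finite element methods for the incompressible MHD system}, arXiv:2604.05717.
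\bibitem{BBF} D. Boffi, F. Brezzi, and M. Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.
\bibitem{BW} L. Bouck and N. J. Walkington, \emph{Asymptotic robustness of HDG schemes for the convection-diffusion equation}, arXiv:2611.14329.
\bibitem{Br} S. C. Brenner, \emph{Poincar\'e--Friedrichs inequalities for piecewise $H^1$ functions}, SIAM J. Numer. Anal., 41 (2003).
\bibitem{CHB} J.-U. Chen, T. L. Horv\'ath, and T. Bui-Thanh, \emph{A divergence-free and $H(\mathrm{div})$-conforming embedded-hybridized DG method for the incompressible resistive MHD equations}, arXiv:2310.06687.
\bibitem{DDG} B. Desjardins, E. Dormy, and E. Grenier, \emph{Stability of mixed Ekman--Hartmann boundary layers}, Nonlinearity, 12 (1999).
\bibitem{DDP} D. A. Di Pietro, J. Droniou, and V. Patierno, \emph{A Reynolds- and Hartmann-semirobust hybrid method for magnetohydrodynamics}, arXiv:2602.09626.
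\bibitem{GVP} D. G\'erard-Varet and M. Prestipino, \emph{Formal derivation and stability analysis of boundary layer models in MHD}, arXiv:1612.02641.
\bibitem{GR} V. Girault and P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.
\bibitem{GS} M. Gisclon and D. Serre, \emph{Conditions aux limites pour un syst\`eme strictement hyperbolique fournies par le sch\'ema de Godunov}, RAIRO Mod\'el. Math. Anal. Num\'er., 31 (1997).
\bibitem{GPE} T. A. Gleason, E. L. Peters, and J. A. Evans, \emph{A divergence-conforming hybridized discontinuous Galerkin method for the incompressible magnetohydrodynamics equations}, arXiv:2201.01906.
\bibitem{GG} E. Grenier and O. Gu\`es, \emph{Boundary layers for viscous perturbations of noncharacteristic quasilinear hyperbolic problems}, J. Differential Equations, 143 (1998).
\bibitem{HSY} P.-W. Hsieh, Y. Shih, and S.-Y. Yang, \emph{A tailored finite point method for solving steady MHD duct flow problems with boundary layers}, Commun. Comput. Phys., 10 (2011).
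\bibitem{LSBS} J. J. Lee, S. Shannon, T. Bui-Thanh, and J. N. Shadid, \emph{Analysis of an HDG method for linearized incompressible resistive MHD equations}, arXiv:1702.05124.
\bibitem{LS} C. Lehrenfeld and J. Sch\"oberl, \emph{High order exactly divergence-free hybrid discontinuous Galerkin methods for unsteady incompressible flows}, Comput. Methods Appl. Mech. Engrg., 307 (2016).
\bibitem{Li} T. Lin\ss, \emph{The necessity of Shishkin decompositions}, Appl. Math. Lett., 14 (2001).
\bibitem{MS} S. Mishra and L. V. Spinolo, \emph{Accurate numerical schemes for approximating initial-boundary value problems for systems of conservation laws}, J. Hyperbolic Differ. Equ., 12 (2015).
\bibitem{PSM} A. Poth\'erat, J. Sommeria, and R. Moreau, \emph{Effective boundary conditions for magnetohydrodynamic flows with thin Hartmann layers}, Phys. Fluids, 14 (2002).
\bibitem{QS} W. Qiu and K. Shi, \emph{A mixed DG method and an HDG method for incompressible magnetohydrodynamics}, IMA J. Numer. Anal., 40 (2020).
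\bibitem{RW} S. Rhebergen and G. N. Wells, \emph{A hybridizable discontinuous Galerkin method for the Navier--Stokes equations with pointwise divergence-free velocity field}, J. Sci. Comput., 76 (2018).
\bibitem{RST} H.-G. Roos, M. Stynes, and L. Tobiska, \emph{Robust Numerical Methods for Singularly Perturbed Differential Equations}, 2nd ed., Springer, 2008.
\bibitem{ST} M. Sermange and R. Temam, \emph{Some mathematical questions related to the MHD equations}, Comm. Pure Appl. Math., 36 (1983).
\bibitem{St} K. Stewartson, \emph{On the motion of a non-conducting body through a perfectly conducting fluid}, J. Fluid Mech., 8 (1960).
\bibitem{TW} R. Temam and X. Wang, \emph{Boundary layers associated with incompressible Navier--Stokes equations: the noncharacteristic boundary case}, J. Differential Equations, 179 (2002).
\bibitem{Yu} T. Yu, \emph{A robust finite element method for incompressible magnetohydrodynamics using Whitney forms}, arXiv:2610.26606.
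\end{thebibliography}

\end{document}
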